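# Images of the Dark Soliton at the Resolution of Single Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that a quantum dark soliton fills up only on average, and that each image shows a dark notch at a random place. Here this is proved at the resolution of individual atoms, and the point where it fails is found. For the exact Hamiltonian of $N$ bosons with contact repulsion on a ring, the atoms near the notch form, as $N\to\infty$, a Poisson process of intensity $y^2+G^2$ on the length scale $N^{-1/3}$. At all times the mean square of the random greyness $G$ is at most the excess energy divided by an explicit threshold $\Delta_*\propto N^{1/3}$. The exponent and the constant are optimal. The stationary soliton and the initially perfect condensate are black, $G=0$, even when their mean density is flat. In a harmonic trap the distribution of $G$ is that of one explicit observable, and phase disorder makes the soliton grey only when the depletion reaches the cube root of the number of atoms per healing length.

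## I. Introduction

An image of a gas is a finite list of positions, and whether a notch in it is empty depends on how closely one looks. Take a perfect condensate of $N$ atoms whose wavefunction $\phi_0$ has a node of slope $\sigma$. The node lies in a hole without any atoms, of width about

$$\ell=(N\sigma^2)^{-1/3}.\tag{1}$$

With $n$ atoms per healing length $l_0$, this is $\ell=l_0n^{-1/3}$. A background of relative density $n^{-2/3}$ leaves no trace in the limiting density profile, but it already puts atoms into the hole.

Javanainen and Yoo [1] showed that one image can differ completely from the mean density. Dziarmaga, Karkuszewski and Sacha [2] applied their algorithm to a two-mode Bogoliubov model of a trapped soliton. They found displaced dark solitons in the Bogoliubov vacuum and in an evolving perfect condensate, and grey ones in states with random phases. They left open which states are relevant in practice. An approximate multimode theory of the smoothed images followed [3].

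Whether the soliton stays dark beyond the Bogoliubov theory was disputed [4]. The closest earlier result is that of Delande and Sacha [5]. Their simulation of 180 atoms in a box, over a finite time, gave dark histograms while the mean density became almost flat. On a ring, solitons were found in simulated measurements on type-II Lieb–Liniger eigenstates [6] and in superpositions of these states [7]. These works rely on numerics or on approximate states, and they compare profiles with the mean-field one.

This paper gives proofs, valid for all times and for whole classes of states, about the individual atoms in the notch. Consider a sequence of states with $N\to\infty$, observed in a region $\Omega$.

**Definition.** The images have a *notch of greyness $G$* if, jointly with each image, one can define a random centre $X$ and a random $G\ge0$, bounded in probability, with the following properties.

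(a) For every $R$, consider the joint law of $X$, $G$ and the points $y_j=(x_j-X)/\ell$ in the window $|y|\le R$. Up to $o(1)$ in total variation, given $X$ and $G$, these points are Poisson with intensity

$$y^2+G^2.\tag{2}$$

(b) For every $\epsilon>0$, the probability of an atom-free interval of length $\epsilon\ell$ in $\Omega$ outside the window vanishes as $N\to\infty$ and then $R\to\infty$.

The notch is *black* if $G\to0$ in probability.

The largest gap between atoms in $\Omega$ then locates the soliton. Its length is asymptotically distributed as $\ell W_G$, where $W_G$ is the largest gap of the process (2). For fixed $G$ and large $w$,

$$\ln {\rm Prob}(W_G>w)=-\frac{w^3}{12}-G^2w+O(\ln w).\tag{3}$$

The lower bound is the probability that $[-w/2,w/2]$ is empty. The upper bound is the mean number of points followed by an empty interval of length $w$. Since $W_G$ also decreases stochastically with $G$, greyness can be detected in the images themselves.

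Section II finds $G$ in a harmonic trap. Section III contains the main result, the sharp bound on $G$ for the exact Hamiltonian on a ring. Section IV applies it to the stationary soliton and the perfect condensate, and Section V concludes. The energy estimates are in Appendix A and the theory of the measurement is in Appendix B. Positive constants independent of $N$ are denoted by $c$ and $C$.

## II. Depleted Soliton in a Harmonic Trap

The Thomas–Fermi soliton and the anomalous mode of Ref. [2] are

$$\phi_0\propto(2\mu-x^2)_+^{1/2}\tanh\frac{x}{l_0},\qquad \phi_1=\sqrt{\frac{3}{4l_0}}\,\cosh^{-2}\frac{x}{l_0},\qquad l_0=\mu^{-1/2}.$$

Here $\mu$ exceeds a large constant and may grow with $N$. Put $\sigma=\phi_0'(0)$, $n=N\sigma^2l_0^3$ and $\Omega=[-l_0,l_0]$, and let $n\to\infty$. The other modes need not be empty. Write $\hat\psi=\phi_0\hat a_0+\phi_1\hat a_1+\hat\psi_\perp$, and define

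$$\hat B=\int_\Omega\big(\hat\psi_\perp^\dagger\hat\psi_\perp+l_0^2\,\partial_x\hat\psi_\perp^\dagger\partial_x\hat\psi_\perp\big)dx,$$

$$\hat J_x+i\hat J_y=\hat a_0^\dagger\hat a_1,\qquad \hat J_z=\tfrac12(\hat a_0^\dagger\hat a_0-\hat a_1^\dagger\hat a_1),\qquad \hat G=\frac{\sqrt3\,\hat J_y}{2N^{1/2}n^{1/6}}.$$

**Theorem 1.** *Let $\langle\hat a_0^\dagger\hat a_0\rangle/N\to1$, $dN=\langle\hat a_1^\dagger\hat a_1\rangle=o(n)$ and $\langle\hat B\rangle=o(n^{1/3})$. Suppose the outcome of measuring $\hat G$ is bounded in probability. Then the images have a notch whose greyness has the same limit distributions as $|\hat G|$.*

*Proof.* Appendix B attaches to each image a classical field $z=z_0\phi_0+z_1\phi_1$. Take $\tau=n^{-1/6}$ there. The mean atom number in $\Omega$ is $O(n)$. The Sobolev inequality gives $\hat\psi_\perp^\dagger(x)\hat\psi_\perp(x)\le C\hat B/l_0$ on $\Omega$. Hence (B3) gives

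$$\ell\,\mathbb ES\le Cn^{-1/3}\big(n^{1/6}+\langle\hat B\rangle\big)\to0.$$

Remove the phase of $z_0$ and write $z_1=q+ip$. By (B2), $z_0^2/N\to1$ and $q=o(\sqrt n)$ in probability. With $\xi=x/l_0$,

$$\sqrt{l_0}\,z=z_0\sqrt{n/N}\,f(\xi)+\tfrac{\sqrt3}{2}(q+ip)\cosh^{-2}\xi,\qquad f=\Big(1-\frac{\xi^2}{2\mu^2}\Big)^{1/2}\tanh\xi .$$

With probability tending to one, the real part has slope at least $c\sqrt n$ on $[-1,1]$. It vanishes at a point $\xi=X/l_0=o(1)$, near which its slope is $\sqrt n(1+o(1))$. The imaginary part supplies the constant term of (2),

$$G^2=\frac{3p^2}{4n^{1/3}}.\tag{4}$$

In the basis $(\phi_0\pm i\phi_1)/\sqrt2$ one has $\hat J_y=(\hat n_+-\hat n_-)/2$ and $z_0p=(|z_+|^2-|z_-|^2)/2$. By (B2), $z_0p$ is distributed as $J_y$ plus an error of variance $O(N/\tau)=o(Nn^{1/3})$. So $G$ is bounded in probability and has the stated distributions. All hypotheses of Lemma 3 in Appendix B hold. ∎

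The theorem settles the three cases simulated in Ref. [2], all of which have $\langle\hat B\rangle=0$. The quasiparticle operator of that model is proportional to $\hat\beta=\hat a_0^\dagger\hat a_1-\lambda\hat a_1^\dagger\hat a_0$, with $0\le\lambda<1$, and

$$\hat\beta^\dagger\hat\beta=(1-\lambda)^2\hat J_x^2+(1+\lambda)^2\hat J_y^2-(1-\lambda^2)\hat J_z.\tag{5}$$

*Bogoliubov vacuum.* The state $(\hat a_0^{\dagger2}+\lambda\hat a_1^{\dagger2})^{N/2}|0\rangle$ is annihilated by $\hat\beta$. Equation (5) gives $\langle\hat J_y^2\rangle\le N/2$, so the notch is black whenever $dN=o(n)$. This includes $dN\gg n^{1/3}$, where the mean density at the centre amounts to many atoms per length $\ell$.

*Perfect condensate.* The state $|N,0\rangle$ evolves under a Hamiltonian proportional to $\hat\beta^\dagger\hat\beta$, which keeps its expectation $\lambda^2N$. So $\langle\hat J_y^2\rangle\le N$ at all times, and the notch is black as long as $dN=o(n)$.

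*Random phases.* Every two-mode state has $\langle\hat J_y^2\rangle\le N(dN+1)$. For $dN=o(n^{1/3})$, no choice of phases gives a grey notch. Now let $dN=O(n^{1/3})$, and draw the phases of the Fock amplitudes independently and uniformly in each run. The ensemble is a mixture of states $|N-m,m\rangle$. In each of them the angle $\varphi=\arg(q+ip)$ is uniform, and $q^2+p^2=m+o(n^{1/3})$ in probability by (B2). Therefore

$$G^2=\frac{3m}{4n^{1/3}}\sin^2\varphi+o(1).\tag{6}$$

The parameters of Ref. [2] give $n^{1/3}\approx7$, and $dN\approx60$ is reported there. This lies above the threshold, in agreement with the grey images found in that work.

## III. Generic Soliton States on a Ring

Now drop the Bogoliubov approximation. On a ring of unit length, with any fixed $g>0$, take

$$\hat H=-\frac12\sum_j\partial_j^2+\frac gN\sum_{i<j}\delta(x_i-x_j),\qquad \hat P=-i\sum_j\partial_j .\tag{7}$$

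In the rest frame of the soliton the wavefunctions are antiperiodic. Multiplication by $\exp(i\pi\sum_jx_j)$ makes them periodic and adds $\pi N$ to the momentum. It changes the evolving images only by a rigid rotation.

The mean-field energy, norm and momentum are

$$\mathcal E(u)=\frac12\int\big(|u'|^2+g|u|^4\big),\qquad \mathcal M(u)=\int|u|^2,\qquad \mathcal P(u)={\rm Im}\int u^*u'.$$

The normalized soliton solves $-\frac12\phi_0''+g\phi_0^3=\mu\phi_0$. It is

$$\phi_0(x)=2\mathsf K\sqrt{m/g}\;{\rm sn}(2\mathsf Kx\,|\,m),\qquad g=4\mathsf K(\mathsf K-\mathsf E),$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of parameter $m$. Put $e=\mathcal E(\phi_0)$, $\sigma=\phi_0'(0)$ and

$$\kappa=\frac{\sigma^2-g}{2},\qquad \Delta_*=\frac{\kappa}{\ell}=\frac{\sigma^2-g}{2}\,(N\sigma^2)^{1/3}.\tag{8}$$

Appendix A shows that $\kappa>0$. For $g\gg1$ one has $\Delta_*\approx2\mu n^{1/3}$, with $n=N/\sqrt g$. The region $\Omega$ is now the whole ring.

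**Theorem 2.** *Let $0\le s<\infty$, and let pure or mixed $N$-boson states satisfy*

$$\langle\hat P^2\rangle=o(N^{4/3}),\qquad \langle\hat H\rangle\le Ne+(s+o(1))\Delta_* .\tag{9}$$

*Evolve them with $\hat H$ for arbitrary times $t_N$. The images then have a notch whose greyness obeys*

$$\limsup_{N\to\infty}\mathbb E\,G^2\le s.\tag{10}$$

*The fraction of atoms in any fixed arc $J$ is $\int_J\phi_0(x-X)^2dx+o(1)$ in probability.*

*Conversely, every distribution on $[0,\infty)$ with second moment at most $s$ is the limit distribution of $G$ for some states satisfying (9).*

*Proof.* Conditions (9) are conserved, so it suffices to treat $t_N=0$. Split the plane waves $e^{ikx}$, $k\in\pi(2\mathbb Z+1)$, at $K=\ln^2N$. The subscripts $<$ and $>$ refer to $|k|\le K$ and $|k|>K$. Thus $\hat H_<$ is (7) built from $\hat\psi_<$ alone. The number, momentum and kinetic energy of the fast atoms obey

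$$\hat N_>\le\frac{2\hat T_>}{K^2},\qquad|\hat P_>|\le\frac{2\hat T_>}{K},\qquad \hat\psi_>^\dagger(x)\hat\psi_>(x)\le\frac{C\hat T_>}{K}.\tag{11}$$

The last bound is the Cauchy–Schwarz inequality with $\sum_{|k|>K}k^{-2}\le C/K$.

Apply Appendix B to the $d\le CK$ slow modes with $\tau=N^{-1/6}$, and put $u=z/\sqrt N$. Let $D$ be the $H^1$ distance from $u$ to the family $e^{i\theta}\phi_0(\cdot-X_0)$. At a closest member write

$$u(X_0+x)=e^{i\theta}\,[\phi_0(x)+r(x)+iw(x)],\tag{12}$$

with real $r$ and $w$. With $h(x)=\min(x^2,1)$, define

$$\mathcal F=\mathcal E-e-\mu(\mathcal M-1)+\Lambda\,[h(\mathcal M-1)+h(\mathcal P)].$$

By Lemma 1 of Appendix A, for each $\eta\in(0,\kappa)$ there are $\Lambda,\delta>0$ such that

$$\mathcal F\ge cD^2\ \text{ for all }u,\qquad \mathcal F\ge(\kappa-\eta)\,w(0)^2\ \text{ for }D\le\delta.\tag{13}$$

The next step is to bound $\mathbb E\mathcal F$ by the energy. The moment rule (B1) gives

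$$N\,\mathbb E\mathcal E=\langle\hat H_<\rangle+\sum_{|k|\le K}\frac{k^2}{2\tau}+\frac gN\Big(\frac{2d\langle\hat N_<\rangle}{\tau}+\frac{d^2}{\tau^2}\Big)=\langle\hat H_<\rangle+o(N^{1/3}).$$

It also gives $N\,\mathbb E(1-\mathcal M)\le\langle\hat N_>\rangle$. By (B2), $N(\mathcal M-1)$ and $N\mathcal P$ are distributed as $-N_>$ and $P-P_>$, plus errors of mean square $O(K^2N/\tau)$. Since $h(x+y+z)\le3(x^2+|y|+z^2)$,

$$N\,\mathbb E[h(\mathcal M-1)+h(\mathcal P)]\le C\Big(\frac{\langle\hat P^2\rangle}{N}+\frac{\langle\hat T_>\rangle}{K}+\frac{K^2}{\tau}\Big).$$

Let $\hat N_2$ count the atoms with $K/3<|k|\le K$. Lemma 2 of Appendix A states that

$$\hat H\ge\hat H_<+\tfrac12\hat T_>-C\hat N_2-CK.\tag{14}$$

The Fourier coefficients of the analytic function $\phi_0$ decay exponentially, so

$$\langle\hat N_2\rangle\le\mathbb E\sum_{K/3<|k|\le K}|z_k|^2\le CK^{-2}N\,\mathbb ED^2+CNe^{-cK}.$$

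For large $N$ these estimates add up to

$$N\,\mathbb E\mathcal F+\tfrac14\langle\hat T_>\rangle\le\langle\hat H\rangle-Ne+CK^{-2}N\,\mathbb ED^2+o(N^{1/3}).$$

By (13) the term with $D^2$ can be absorbed on the left. Hence

$$\mathbb ED^2=O(\ell^2),\qquad\langle\hat T_>\rangle=O(N^{1/3}),\qquad N\,\mathbb E\mathcal F\le(s+o(1))\Delta_*.\tag{15}$$

The event $D\le N^{-1/4}$ has probability tending to one. On it define

$$X=X_0-\frac{r(0)}{\sigma},\qquad G=\frac{|w(0)|}{\sigma\ell},$$

and put $X=G=0$ elsewhere. On this event $N\kappa w(0)^2=\Delta_*G^2$. So (13) and (15) give $\limsup\mathbb EG^2\le s\kappa/(\kappa-\eta)$. The definition of $G$ does not involve $\eta$, which proves (10).

It remains to check the hypotheses of Lemma 3. First, $N\tau^7\to0$. Next, (B3), (11) and (15) give

$$\ell\,\mathbb ES\le CN^{-1/3}\big(K^2N^{1/6}+N^{1/3}/K\big)\to0.$$

Finally, with $x=\ell y-r(0)/\sigma$,

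$$\ell\,|z(X+\ell y)|^2=(\sigma\ell)^{-2}\,|\phi_0(x)+r(x)+iw(x)|^2.$$

Here $D=O(\ell)$ in probability, and $r(x),w(x)$ differ from their values at zero by at most $D|x|^{1/2}$. This gives hypothesis (i). Hypothesis (ii) follows from $|\phi_0(x)|\ge c\,{\rm dist}(x,\mathbb Z)$ and $\sup|r|\le CD$. So the images have a notch of greyness $G$. The statement about arcs follows from (B4), because $\mathbb ES=o(N)$, $D\to0$ and $\tau\to0$.

For the converse, draw $G$ from the given distribution, truncated at $\ln N$. Put all atoms in the normalized wavefunction

$$u_G\propto\phi_0+i\sigma\ell G\,w_*,$$

with $w_*$ from (A2). By (A3), $\mathcal P(u_G)=0$, so $\langle\hat P^2\rangle=O(N)$. By (A3) and (A4), the energy of this condensate is $Ne+G^2\Delta_*+o(N^{1/3})$, uniformly in $G\le\ln N$. The mixture therefore satisfies (9).

Given $G$, the atoms are independent. The Poisson approximation of the binomial distribution gives (a) with $X=0$. An interval of length $\epsilon\ell$ at distance $\ell|y|$ is empty with probability at most $e^{-c\epsilon y^2}$, which gives (b). ∎

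Take $G=\sqrt s$ in the converse. By (3), no other representation of the same images can give positive limiting weight to $G<\sqrt s$. So $\Delta_*$ cannot be replaced by any larger multiple of $N^{1/3}$.

## IV. Stationary Soliton and Perfect Condensate

*Stationary soliton.* Let $N$ be even, and take the lowest eigenstate of (7) with $P=0$. In the periodic frame this is the type-II state of momentum $\pi N$ [8].

Use the trial state $\int_0^1dX\,\phi_0(\cdot-X)^{\otimes N}$, and put $\omega(X)=\int\phi_0(x)\phi_0(x-X)dx$. By the Cauchy–Schwarz inequality, the matrix element of $\hat H$ between two condensates at distance $X$ is at most $Ne\,\omega^{N-2}$. The function $\omega^2$ reaches its maximum 1 only at integer $X$, and this maximum is nondegenerate. Laplace's method bounds the trial energy by

$$Ne\,\frac{\int\omega^{N-2}dX}{\int\omega^NdX}=Ne+O(1).$$

Theorem 2 applies with $s=0$. The mean density is exactly flat, while the image shows a black notch at a uniformly distributed position. The same theorem makes the notch black for every superposition of $P=0$ levels within $o(N^{1/3})$ of the lowest, whatever their phases.

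*Perfect condensate.* The state $\phi_0^{\otimes N}$ has $\langle\hat H\rangle\le Ne$ and $\langle\hat P^2\rangle=O(N)$. Its notch is therefore black at arbitrarily late times.

Its mean density nevertheless loses the notch. Let $\rho_q(t)=\langle N^{-1}\sum_je^{iqx_j}\rangle_t$, with $0\ne q\in2\pi\mathbb Z$. For all $g$ outside a countable set,

$$\lim_{T\to\infty}\frac1T\int_0^T|\rho_q(t)|^2dt\le CN^{-1/2}.\tag{16}$$

This is the only statement of the paper that uses integrability. The Bethe states form a complete basis [8,9]. They are labelled by distinct quantum numbers $I_j$ and have

$$E=\frac12\sum_jk_j^2,\qquad k_j+2\sum_l\arctan[\vartheta(k_j-k_l)]=2\pi I_j,\qquad\vartheta=N/g.$$

The Jacobian of these equations is the identity plus a nonnegative matrix, so $E$ is analytic in $\vartheta\ge0$. With $E^0=2\pi^2\sum_jI_j^2$ and $P=2\pi\sum_jI_j$, expansion at $\vartheta=0$ gives

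$$E=E^0(1-4N\vartheta)+2\vartheta P^2+O(\vartheta^2).$$

Suppose a transition frequency from sector $P$ to $P+q$ equals one from $P'$ to $P'+q$ identically in $\vartheta$. The first two orders force $(P+q)^2-P^2=(P'+q)^2-P'^2$, that is, $P=P'$. So outside a countable set of $g$, different $P$ have no frequency in common.

Let $p_P$ be the probability of momentum $P$. The contribution of $P\to P+q$ to $\rho_q(t)$ has modulus at most $\sqrt{p_Pp_{P+q}}$, and different contributions are orthogonal under the time average. The left side of (16) is thus at most $\max_Pp_P$. In the perfect condensate $P$ is a sum of $N$ independent copies of a nonconstant variable. The Kolmogorov–Rogozin inequality gives $\max_Pp_P\le CN^{-1/2}$.

## V. Conclusion

Depletion can displace a soliton or fill its notch. At the resolution of single atoms the two effects separate as follows.

- Under the exact Hamiltonian on a ring, the stationary soliton and the perfect condensate give **black** images at all times. So does every state with $\langle\hat P^2\rangle=o(N^{4/3})$ and excess energy $o(N^{1/3})$.
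- At excess energy $s\Delta_*$ the images can be **grey**. The possible limit distributions of the greyness are exactly those with $\mathbb EG^2\le s$.
- In a harmonic trap the greyness is distributed as $|\hat G|$. The two idealized states of Ref. [2] are black, and random phases matter only from $dN\sim n^{1/3}$ on.

All these statements are asymptotic, and no error at a given $N$ is claimed. Theorem 2 keeps $g$ fixed. Theorem 1 allows the interaction to grow with $N$, but it concerns states, and I have not shown that the exact dynamics in a trap preserves its hypotheses.

## APPENDIX

### A. Energy of the Soliton State

**Lemma 1.** *For each $\eta\in(0,\kappa)$ there are $\Lambda,\delta,c>0$ for which (13) holds on antiperiodic $H^1$ functions.*

Local minimality of such periodic waves was studied in Ref. [10], and global minimality was observed numerically in Ref. [11]. A complete proof is included because the exact constant $\kappa$ is needed.

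*Proof.* Let $L_-=-\frac12\partial_x^2+g\phi_0^2-\mu$ and $L_+=L_-+2g\phi_0^2$, with quadratic forms $Q_\pm$. Since $\phi_0>0$ on $(0,1)$ and $L_-\phi_0=0$, the form $Q_-$ is nonnegative on functions vanishing at $0$ and $1$. Its kernel there is spanned by $\phi_0$.

*Step 1: the minimizers.* The energy $\mathcal E$ attains its minimum on $\{\mathcal M=1,\mathcal P=0\}$, because both constraints are weakly continuous in $H^1$. If a minimizer $u$ has a zero, move it to $x=0$. Then

$$\mathcal E(u)-e=Q_-(u)+\frac g2\int(|u|^2-\phi_0^2)^2$$

shows that $u=e^{i\theta}\phi_0$.

Suppose instead that $u=fe^{i\chi}$ with $f>0$, and put $I=\int f^{-2}$. Since $\int\chi'$ is an odd multiple of $\pi$ and $\int f^2\chi'=0$,

$$\pi^2\le\Big(\int(1-f^2)\chi'\Big)^2\le(I-1)\int f^2\chi'^2.$$

So $f$ is not constant. Equality holds for the admissible phase $\chi'=j(f^{-2}-1)$, where $j=\pi/(I-1)$. Hence $f$ minimizes $\mathcal E(f)+\pi^2/[2(I-1)]$ among positive normalized periodic functions. Symmetric decreasing rearrangement does not raise this functional, so we may assume that $f$ rises and falls once.

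The Euler–Lagrange equation is $-f''+j^2f^{-3}+2gf^3={\rm const}\cdot f$. For $\rho=f^2$ it integrates to

$$\rho'^2=4g(\rho-\rho_1)(\rho_2-\rho)(\rho_3-\rho),\qquad g\rho_1\rho_2\rho_3=j^2,$$

where $\rho_1=\min\rho$ and $\rho_2=\max\rho\le\rho_3$. For every real $b$ one has $\int(1-b\rho)^2/\rho=I-2b+b^2\ge I-1$. Taking $b=1/\rho_3$ gives

$$\pi=j(I-1)\le\sqrt{\rho_1\rho_2}\int_{\rho_1}^{\rho_2}\frac{(1-\rho/\rho_3)^{3/2}\,d\rho}{\rho\sqrt{(\rho-\rho_1)(\rho_2-\rho)}}<\pi .$$

The last step holds because the expression equals $\pi$ without the factor $(1-\rho/\rho_3)^{3/2}$. This contradiction shows that the solitons are the only minimizers.

*Step 2: the cost of filling the notch.* The equation for $\phi_0$ has the first integral $\phi_0'^2-\phi_0\phi_0''+g\phi_0^4=\sigma^2$. Integration gives

$$2\int\phi_0'^2+g\int\phi_0^4=\sigma^2.\tag{A1}$$

Since $\int\phi_0^4\ge1$, it follows that $\kappa>0$. On $[0,1]$ define

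$$w_*(x)=\frac1\sigma\Big[\phi_0'(x)+\phi_0(x)\int_x^{1/2}(g\phi_0^2-\sigma^2)\Big].\tag{A2}$$

Direct calculation gives $L_-w_*=-\sigma\phi_0'$, $w_*(0)=-w_*(1)=1$ and $w_*'(0)=w_*'(1)=-\kappa$. Integration by parts and (A1) then give

$$\int\phi_0'w_*=0,\qquad Q_-(w_*)=\tfrac12\big[w_*w_*'\big]_0^1=\kappa.\tag{A3}$$

Let $\int\phi_0'w=0$. The function $\tilde w=w-w(0)w_*$ vanishes at both ends and is orthogonal to $\phi_0'$. The cross term therefore vanishes, and

$$Q_-(w)=\kappa\,w(0)^2+Q_-(\tilde w)\ge\kappa\,w(0)^2 .$$

*Step 3: the local bound.* At the closest soliton in (12), $r\perp\phi_0'$ and $w\perp\phi_0$ in $H^1$. Taylor expansion gives

$$\mathcal E-e-\mu(\mathcal M-1)=Q_+(r)+Q_-(w)+O(\|r+iw\|_{H^1}^3),\tag{A4}$$

and $\mathcal P=-2\int\phi_0'w+O(D^2)$.

The form $Q_+$ splits into odd and even parts. Odd functions vanish at $0$ and $1$, so $Q_+>0$ on them. Even antiperiodic functions vanish at $\pm\frac12$. Between these points $\phi_0'$ is positive and $L_+\phi_0'=0$. Hence $Q_+\ge0$, with kernel spanned by $\phi_0'$.

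By Step 2, $Q_-(w)-(\kappa-\eta)w(0)^2$ is strictly positive for nonzero $w\perp\phi_0$ with $\int\phi_0'w=0$. This form and $Q_+$ are compact perturbations of $\frac12\|\cdot\|_{H^1}^2$, so strict positivity implies coercivity. Adding $4\Lambda(\int\phi_0'w)^2$ with large $\Lambda$ removes the need for the constraint $\int\phi_0'w=0$. Thus

$$\mathcal F\ge(\kappa-\eta)w(0)^2+cD^2\quad\text{for }D\le\delta,$$

if $\delta$ is small. Increasing $\Lambda$ preserves this inequality.

*Step 4: the global bound.* The inequality $\mathcal E-\mu\mathcal M\ge\frac12\|u\|_{H^1}^2-C$ handles large $u$. On the remaining bounded set with $D\ge\delta$, one has $\inf\mathcal F>0$ for large $\Lambda$. Otherwise there would be a sequence in that set with $\mathcal M\to1$, $\mathcal P\to0$ and $\limsup\mathcal E\le e$. By Step 1 its weak limit points are solitons. The energies converge, so the convergence is strong, contrary to $D\ge\delta$. ∎

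**Lemma 2.** *For large $K$, inequality (14) holds on $N$-particle states, with $C$ depending only on $g$.*

*Proof.* The interaction energy is $\frac{g}{2N}\int\|\hat\psi(x)^2\Psi\|^2dx$. Insert $\hat\psi^2=\hat\psi_<^2+(2\hat\psi_<\hat\psi_>+\hat\psi_>^2)$ and drop the square of the bracket. Two cross terms remain. A field built from at most $d$ plane waves has norm at most $\sqrt{dN}$ on states with at most $N$ atoms in these waves.

The first cross term is $\int\langle\hat\psi_<^2\Psi|\hat\psi_<\hat\psi_>\Psi\rangle$. Write $\hat\psi_<=\hat\psi_1+\hat\psi_2$, where $\hat\psi_1$ contains $|k|\le K/3$. The term without $\hat\psi_2$ vanishes by momentum conservation. A term with $\hat\psi_2$ on the left is at most $dN\langle\hat N_2\rangle^{1/2}\langle\hat N_>\rangle^{1/2}$ in modulus. The only other term equals $\int\langle\hat\psi_1^2\hat\psi_2^\dagger\Psi|\hat\psi_>\Psi\rangle$, and it obeys the same bound with $\hat N_2+d$ in place of $\hat N_2$. By (11), the contribution to the energy has modulus at most

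$$C\langle\hat N_2+d\rangle^{1/2}\langle\hat T_>\rangle^{1/2}\le\tfrac14\langle\hat T_>\rangle+C\langle\hat N_2\rangle+CK.$$

For the second cross term, let $\Psi_m$ be the component of $\Psi$ with $m$ fast atoms. The term is $\sum_m\int\langle\hat\psi_<^2\Psi_{m-2}|\hat\psi_>^2\Psi_m\rangle$. One has

$$\int\|\hat\psi_<^2\Psi_{m-2}\|^2\le dN^2\|\Psi_{m-2}\|^2,\qquad\int\|\hat\psi_>^2\Psi_m\|^2\le\frac{Cm}{K}\langle\Psi_m|\hat T_>|\Psi_m\rangle.$$

The second bound uses (11) and $\int\hat\psi_>^\dagger\hat T_>\hat\psi_>=(\hat N_>-1)\hat T_>$. Summing over $m$, the contribution to the energy has modulus at most $C\langle\hat N_>+2\rangle^{1/2}\langle\hat T_>\rangle^{1/2}$. For large $K$ this is at most $\frac14\langle\hat T_>\rangle+C$. ∎

### B. Density Measurement Atom by Atom

Measuring a small fraction of the atoms leaves the rest close to a condensate. This idea appears in Ref. [1] and underlies the finite quantum de Finetti theorems [12]. Replacing slow modes by a classical field in energy bounds is also standard [13]. What is needed here is control in total variation, in a window whose position depends on the outcome.

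Choose $d$ orthonormal modes $e_k$, write $\hat\psi=\sum_ke_k\hat a_k+\hat\psi_\perp$, and fix $0<\tau<1$. Introduce an auxiliary field $\hat v(x)$, with components $\hat v_k$ along $e_k$, and $d$ auxiliary modes $\hat s_k$, all in the vacuum. Define

$$\hat c(x)=\sqrt{1-\tau}\,\hat\psi(x)-\sqrt\tau\,\hat v(x),\qquad \hat Z_k=\hat a_k+\sqrt{\frac{1-\tau}{\tau}}\,\hat v_k+\frac{\hat s_k^\dagger}{\sqrt\tau}.$$

This describes a beam splitter with heterodyne detection of its weak output. All $\hat Z_k$ and $\hat Z_k^\dagger$ commute with one another and with $\hat c,\hat c^\dagger$. Their joint outcome defines the field $z(x)=\sum_kz_ke_k(x)$ and a conditional state $\langle\cdot\rangle_z$ of $\hat c$.

The positions of the $\hat c$ atoms are distributed as a true image in which each atom is discarded independently with probability $\tau$. Gluing the two constructions along these *retained* atoms puts $z$ and the complete image on one probability space. The beam splitter is only a device of the proof.

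The auxiliary part of $\hat Z_k$ is Gaussian, so for every test function $f$ in the span of the $e_k$,

$$\mathbb E\,e^{2i{\rm Re}\langle f|z\rangle}=\big\langle e^{i\hat a^\dagger(f)}e^{i\hat a(f)}\big\rangle\,e^{-\|f\|^2/\tau}.\tag{B1}$$

Thus the moments of $z$ are the normally ordered moments, with an extra contraction $\delta_{kl}/\tau$ between $z_k$ and $z_l^*$.

The measurement is covariant under phase rotations of each mode. The law of the moduli $|z_k|$ therefore depends only on the law of the occupation numbers $n_k$. Given these numbers, the moduli are independent, and (B1) gives

$$\mathbb E|z_k|^2=n_k+\frac1\tau,\qquad{\rm Var}\,|z_k|^2\le\frac{2n_k}{\tau}+\frac1{\tau^2}.\tag{B2}$$

This holds in any orthonormal basis of the chosen modes.

Put $\alpha=\sqrt{1-\tau}\,z$. For an interval $J\subset\Omega$, which may depend on $z$, let

$$\hat\nu_J=\int_J(\hat c-\alpha)^\dagger(\hat c-\alpha)\,dx.$$

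On the initial state, $\hat c_k-\sqrt{1-\tau}\,\hat Z_k$ acts as $-\sqrt{(1-\tau)/\tau}\,\hat s_k^\dagger$. Hence $\mathbb E\langle(\hat c_k-\alpha_k)^\dagger(\hat c_k-\alpha_k)\rangle_z\le1/\tau$.

Suppose $\hat\psi_\perp^\dagger(x)\hat\psi_\perp(x)\le\hat A$ for all $x\in\Omega$, where $\hat A$ is a one-body operator of the remaining modes. The same inequality holds with $\hat\psi_\perp$ replaced by $\hat c_\perp$ on both sides. Apply the Cauchy–Schwarz inequality to $\hat c-\alpha=\sum_ke_k(\hat c_k-\alpha_k)+\hat c_\perp$. It yields a single random variable $S(z)$ such that, for all $J$,

$$\langle\hat\nu_J\rangle_z\le|J|\,S,\qquad\mathbb ES\le\frac{2d}{\tau}\sup_\Omega\sum_k|e_k|^2+2\langle\hat A\rangle.\tag{B3}$$

This has two consequences. First, $\hat\nu_J$ has integer spectrum, and its null state on $J$ is the coherent state of amplitude $\alpha$. The conditional state on $J$ therefore has fidelity at least $1-|J|S$ with that coherent state. The retained atoms in $J$ are Poisson with intensity $|\alpha|^2$, up to $\sqrt{|J|S}$ in total variation.

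Second, let $\hat N_J$ count the retained atoms in $J$, and put $m_J=\int_J|\alpha|^2$. Let $\hat c_J$ annihilate in the normalized restriction of $\alpha$ to $J$. Then $\hat\nu_J=\hat N_J+m_J-\sqrt{m_J}(\hat c_J+\hat c_J^\dagger)$. Decomposition into eigenspaces of $\hat N_J$ gives $\hat c_J+\hat c_J^\dagger\le2(\hat N_J+1)^{1/2}$. Therefore

$$\Big\langle\big[(\hat N_J+1)^{1/2}-m_J^{1/2}\big]^2\Big\rangle_z\le1+|J|\,S.\tag{B4}$$

**Lemma 3.** *Let $\tau\to0$, $\ell\,\mathbb ES\to0$ and $\tau^7N_\Omega\to0$, where $N_\Omega$ is the mean atom number in $\Omega$. Let $X$ and $G$ be functions of $z$, with $G$ bounded in probability. If $\Omega$ has a boundary, let ${\rm dist}(X,\partial\Omega)/\ell\to\infty$ in probability. Suppose that $\mathcal I(y)=\ell|z(X+\ell y)|^2$ satisfies:*

*(i) $\mathcal I(y)-y^2-G^2\to0$ in probability, uniformly on bounded sets;*

*(ii) with probability tending to one, $\mathcal I(y)\ge cy^2$ at all points of $\Omega$ with $|y|\ge R_0$, where $R_0$ is bounded in probability.*

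*Then the complete images have a notch with centre $X$ and greyness $G$.*

*Proof.* The Poisson approximation and (i) give property (a) for the retained atoms.

Divide the part of $\Omega$ outside $|y|\le R$ into cells of length $\epsilon\ell$, with $\epsilon\le1$. Suppose $\ell S\le1$ and $R\ge R_0$ is large. By (B4) and (ii), a cell at distance $\ell|y|$ has no retained atom with conditional probability at most $C/(\epsilon y^2)$. The sum over the cells is at most $C/(\epsilon^2R)$. Every interval longer than $2\epsilon\ell$ in this region contains a cell. This proves (b) for the retained atoms, and hence for all atoms.

It remains to show that, with probability tending to one, no discarded atom lies in a given window $|y|\le R'$. Choose $\epsilon$ small and then $R$ large. With limiting probability as close to one as desired, three things hold:

- There is no retained atom in $|y|\le8\epsilon$.
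- All cells outside $|y|\le R$ are occupied.
- No seven consecutive atoms in $\Omega$ are discarded. This fails with probability at most $\tau^7N_\Omega$.

The complete image then has at most six atoms in $|y|\le8\epsilon$, so it has a gap longer than $2\epsilon\ell$. The midpoint $Y$ of its largest gap in $\Omega$ consequently satisfies $|Y-X|\le(R+1)\ell$.

The interval $|x-Y|\le(R+R'+1)\ell$ contains the given window. It lies inside $|y|\le2R+R'+2$, where the number of retained atoms is bounded in probability. It is also determined by the complete image alone, before any atom is discarded. So the probability that it contains a discarded atom and at most $M$ retained atoms is at most $(M+1)\tau$. This tends to zero for every fixed $M$. ∎
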